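\documentclass[12pt]{article}

\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\k{\kappa}
\def\1{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\WR}{W_{\mathrm R}}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\Nt}{\widetilde{\mathcal N}}
\newcommand{\Rt}{\widetilde{\mathcal R}}
\newcommand{\Tt}{\widetilde T}
\newcommand{\Vt}{\widetilde V}
\newcommand{\Omt}{\widetilde\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Strict locality of charge-twisted two-dimensional models through disorder operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

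\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tanimoto's theorem that two copies of a wedge-split Borchers triple,
twisted by an inner symmetry $S^1$ or $\ZZ_N$, form a wedge-split and hence strictly local
Borchers triple. On an intermediate type I factor the twist is undone by an explicit unitary,
which is made of disorder operators and fixes the vacuum. All assertions of the theorem
are read off from this identity.
\end{abstract}

\section{Introduction}\label{introduction}

In two spacetime dimensions a net of observables can be built from the algebra of one wedge,
the translations and the vacuum \cite{Borchers92}. Such data, called a Borchers triple, are
comparatively easy to produce. The hard step is strict locality, namely the cyclicity of the
vacuum for the intersections of opposite wedge algebras. The split property for wedges
is sufficient for it \cite{Mueger98b, BL04, Lechner08}.

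Tanimoto \cite{Tanimoto14} found an operation which preserves this property and creates
interaction. Given a triple $(\M,T,\Omega)$ with a conserved charge $Q$, he replaces the tensor
square of the wedge algebra by
\[
\Mt = (\M\otimes\1)\vee \Ad e^{2\pi i\k Q\otimes Q}(\1\otimes\M).
\]
His main result \cite[Theorem 4.6]{Tanimoto14} says that the new triple is wedge-split, and
therefore strictly local, whenever the given one is wedge-split. From the complex massive free field
he thus obtains Haag-Kastler nets with an S-matrix of Federbush type, at any coupling.

The original proof applies the same twist to an invariant intermediate type I factor $\R$ and
analyzes the resulting algebra $\Rt$ in four steps. Its modular operator is computed by Fourier
expansion. Its commutant is identified by Takesaki's theorem. It is shown to be a factor. Finally,
a minimal projection is found with the help of Bargmann's theorem and the periodicity of the action.
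That the twisted data form a Borchers triple is a separate theorem, resting on a commutativity
lemma from earlier work.

We keep the choice of $\R$ and replace all these steps by one identity. The charge splits as
$Q=q+q'$, with $q$ affiliated with $\R$ and $q'$ with $\R'$. Hence
\[
e^{2\pi i\k Q\otimes Q}
= e^{2\pi i\k q'\otimes Q}\cdot e^{2\pi i\k q\otimes q}\cdot e^{2\pi i\k q\otimes q'}.
\]
The third factor commutes with $\1\otimes\R$, the second is absorbed in $\R\otimes\R$, and the
first, which we call $U$, commutes with $\R\otimes\1$ and fixes the vacuum. It follows that
\[
\Rt = U(\R\otimes\R)U^*.
\]
So $\Rt$ is a type I factor, and the vacuum is cyclic and separating for it. This gives both the split
property and the axioms of a Borchers triple. No modular object or commutant of a twisted algebra
has to be determined, and $S^1$ and $\ZZ_N$ are treated together.

The ingredients have a history. The local implementation of a symmetry through the split property
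is due to Doplicher, Longo and Buchholz \cite{DL84, BDL86}. Its version for wedges gives
M\"uger's disorder operators \cite{Mueger98a}. Both this factorization and the algebra $\Rt$
already occur in \cite{Tanimoto14}. Removing a twist by conjugation is the old idea of the Klein
transformation. It is also known that, up to isomorphism, inner actions do not twist tensor
products: see Meyer, Roy and Woronowicz \cite[Theorem 5.17]{MRW14} for $C^*$-algebras,
De Commer and Krajczok \cite[Section 8]{DK24} for von Neumann algebras, and Tanaka
\cite[Proposition 3.25]{Tanaka25} for $\ZZ_2$-gradings. The result of \cite{DK24} is the closest to
our Lemma \ref{lm:untwist}. It would also show that $\Rt$ is of type I, by way of the general theory
of braided tensor products. We use none of these three results. Our contribution is the direct
spatial form of the identity, with a unitary fixing the vacuum, and the observation that it contains
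the whole theorem. We know of no earlier proof of the theorem along these lines.

Section \ref{preliminaries} fixes the setting and quotes two known results, on which
\cite{Tanimoto14} relies as well. Section \ref{twist} describes the twist, and Section \ref{proof}
contains the new proof. To make the paper self-contained, we prove the two quoted results in
Section \ref{quoted}.

\section{Preliminaries}\label{preliminaries}

\subsection{Borchers triples and the wedge-split property}

Let $\WR=\{a\in\RR^2: a_1>|a_0|\}$. A {\bf Borchers triple} $(\M,T,\Omega)$ on a Hilbert space $\H$
consists of a von Neumann algebra, a strongly continuous unitary representation of $\RR^2$ and a
unit vector, subject to the following conditions. We write $\M(a):=\Ad T(a)(\M)$.
\begin{enumerate}
\item[(1)] $\M(a)\subset\M$ for $a\in\WR$.
\item[(2)] The spectrum of $T$ lies in the cone $\{p: p_0\ge|p_1|\}$, and the $T$-invariant
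vectors are the multiples of $\Omega$.
\item[(3)] $\Omega$ is cyclic and separating for $\M$.
\end{enumerate}
By (2), the generator $H$ of time translations is positive and $\ker H=\CC\Omega$.

For $b-a\in\WR$, the double cone with left vertex $a$ and right vertex $b$ is assigned the algebra
$\A(a,b):=\M(a)\cap\M(b)'$. The triple is {\bf strictly local} if $\Omega$ is cyclic for every
$\A(a,b)$. In that case these algebras generate a Haag-Kastler net \cite{Borchers92}. The triple is
{\bf wedge-split} if for every $a\in\WR$ there is a type I factor $\R$ with
$\M(a)\subset\R\subset\M$.

\begin{theorem}[{Lechner \cite[Section 2]{Lechner08}}]\label{th:lechner}
Every wedge-split Borchers triple is strictly local.
\end{theorem}

Uniqueness of the vacuum is a hypothesis of \cite{Lechner08}. It is not listed in the definition of a
Borchers triple in \cite{Tanimoto14}, but enters there through this theorem. It cannot be dropped.
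Indeed, take $\M=M_2(\CC)\otimes\1$ on $\CC^2\otimes\CC^2$, $T=\1$ and $\Omega$ maximally entangled.
This triple and its tensor square satisfy all the other conditions and are wedge-split, yet
their double cone algebras are trivial.

\subsection{Inner symmetries and disorder operators}

Throughout, $G$ is either $S^1=\RR/\ZZ$ or its subgroup $\ZZ_N=\frac1N\ZZ/\ZZ$.
Representations of $G$ are unitary and strongly continuous. An {\bf action of $G$ by inner symmetry}
on $(\M,T,\Omega)$ is a representation $V$ on $\H$ which commutes with $T$, fixes $\Omega$ and
satisfies $\Ad V(t)(\M)=\M$ for $t\in G$.

\begin{proposition}[{\cite{DL84, BDL86, Mueger98a}}]\label{pr:disorder}
Let $V$ be an action of $G$ by inner symmetry on a wedge-split Borchers triple, and let $a\in\WR$.
There are a type I factor $\R$ with $\M(a)\subset\R\subset\M$, and representations $u$ of $G$ in $\R$
and $u'$ of $G$ in $\R'$, such that $V(t)=u(t)u'(t)$ for all $t\in G$.
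\end{proposition}

The unitaries $u(t)$ and $u'(t)$ are the {\bf disorder operators}. They perform the symmetry
transformation on the right and on the left of a cut, respectively.

\section{Twisting by an inner symmetry}\label{twist}

A representation $v$ of $G$ on $\H$ has a spectral decomposition $v(t)=\sum_l e^{2\pi ilt}P^v_l$,
where $l$ runs over $\ZZ$ if $G=S^1$ and over $\ZZ/N\ZZ$ if $G=\ZZ_N$. The projections $P_l^v$ belong
to the von Neumann algebra generated by $v(G)$.

Fix $\k\in G$. To two representations $v,w$ we associate the unitary operator
\begin{equation}\label{eq:Z}
Z(v,w):=\sum_{l,m}e^{2\pi i\k lm}P^v_l\otimes P^w_m
=\sum_m v(m\k)\otimes P^w_m=\sum_l P^v_l\otimes w(l\k)
\end{equation}
on $\H\otimes\H$. The sums converge strongly. If $v_1$ and $v_2$ are commuting representations, the
last two expressions show that
\begin{equation}\label{eq:mult}
Z(v_1v_2,w)=Z(v_1,w)Z(v_2,w),\qquad Z(w,v_1v_2)=Z(w,v_1)Z(w,v_2).
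\end{equation}

Now let $V$ be an action of $G$ by inner symmetry on $(\M,T,\Omega)$. We put
\[
\Vt:=Z(V,V),\qquad \Tt(a):=T(a)\otimes T(a),\qquad \Omt:=\Omega\otimes\Omega,
\]
and, for any von Neumann algebra $\N$ on $\H$,
\[
\Nt:=(\N\otimes\1)\vee\Ad\Vt(\1\otimes\N).
\]
With $Q=\sum_l lP^V_l$ (choose integer representatives if $G=\ZZ_N$), one has
$\Vt=e^{2\pi i\k Q\otimes Q}$. Thus $(\Mt,\Tt,\Omt)$ is the triple of \cite[Section 3]{Tanimoto14}.
Every real coupling is covered when $G=S^1$, since $\Vt$ depends on it only modulo $\ZZ$, and every
coupling $k/N$ is covered when $G=\ZZ_N$.

The operation $\N\mapsto\Nt$ preserves inclusions. Since $T$ commutes with each $P^V_l$, the
translations $\Tt(a)$ commute with $\Vt$, so that
\begin{equation}\label{eq:cov}
\Mt(a):=\Ad\Tt(a)(\Mt)=\widetilde{\M(a)}.
\end{equation}

\section{Strict locality of the twisted triple}\label{proof}

\subsection{Undoing the twist}

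\begin{lemma}\label{lm:untwist}
Let $\R$ be a von Neumann algebra on $\H$, and suppose that $V=uu'$ for representations $u$ in $\R$
and $u'$ in $\R'$. Then the unitary $U:=Z(u',V)$ satisfies
\[
\Rt=U(\R\otimes\R)U^*,\qquad U\Omt=\Omt .
\]
\end{lemma}
\begin{proof}
Put $X:=Z(u,u)\in\R\otimes\R$. By \eqref{eq:mult},
\[
\Vt=Z(u',V)\,Z(u,V)=U\,X\,Z(u,u').
\]
As $u'$ takes values in $\R'$, the operator $U$ commutes with $\R\otimes\1$ and $Z(u,u')$ commutes
with $\1\otimes\R$. Therefore
\[
\B:=U^*\Rt U=(\R\otimes\1)\vee X(\1\otimes\R)X^*\subset\R\otimes\R.
\]
The algebra $\B$ contains $P^u_l\otimes\1$ and $X(\1\otimes P^u_m)X^*=\1\otimes P^u_m$, so it
contains $X$ by \eqref{eq:Z}. It then contains $\1\otimes\R$, whence $\B=\R\otimes\R$. Finally,
$P^V_0\Omega=\Omega$ gives $U\Omt=u'(0)\Omega\otimes\Omega=\Omt$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Tanimoto]\label{th:main}
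Let $(\M,T,\Omega)$ be a wedge-split Borchers triple with an action of $G=S^1$ or $\ZZ_N$ by inner
symmetry. For every $\k\in G$, the triple $(\Mt,\Tt,\Omt)$ is a Borchers triple. It is wedge-split
and strictly local.
\end{theorem}
\begin{proof}
Let $a\in\WR$ and take $\R,u,u'$ from Proposition \ref{pr:disorder}. Twisting the inclusions
$\M(a)\subset\R\subset\M$, we obtain from \eqref{eq:cov} and Lemma \ref{lm:untwist}
\[
\Mt(a)\subset U(\R\otimes\R)U^*\subset\Mt .
\]
The algebra in the middle is a type I factor. This proves condition (1) and the wedge-split property.

The vector $\Omega$ is cyclic and separating for $\R$, which lies between $\M(a)$ and $\M$. Since
$U\Omt=\Omt$, the vector $\Omt$ is cyclic and separating for $U(\R\otimes\R)U^*$. Hence it is cyclic
for $\Mt$ and separating for $\Mt(a)$. Being $\Tt$-invariant, it is also separating for $\Mt$.
This is condition (3).

Condition (2) holds because the forward cone is closed under addition, and because $H\ge0$ implies
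$\ker(H\otimes\1+\1\otimes H)=\ker H\otimes\ker H=\CC\Omt$. Strict locality now follows from
Theorem \ref{th:lechner}.
\end{proof}

\subsection{Remarks on the hypotheses}

Periodicity is not needed. For an action of $\RR$ and $\k\in\RR$, write $v(t)=e^{2\pi itq_v}$ and
define $Z(v,w):=e^{2\pi i\k q_v\otimes q_w}$. The relations \eqref{eq:mult} follow from the joint
spectral calculus. The proof of Lemma \ref{lm:untwist} stays the same, with the spectral projections
of $q_u$ in place of the $P^u_l$, and the proof of Proposition \ref{pr:disorder} below works for any
group. So Theorem \ref{th:main} holds for $G=\RR$ as well.

Nor do the two tensor components have to be equal. For two wedge-split triples with actions
$V_j=u_ju_j'$, $j=1,2$, one argues in the same way with
$Z(V_1,V_2)=Z(u_1',V_2)\,Z(u_1,u_2)\,Z(u_1,u_2')$.

For $G=\ZZ_N$, a second proof of strict locality is given in \cite[Section 4.3]{Tanimoto14} under the
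assumption of modular nuclearity. That assumption implies the wedge-split property \cite{BL04}, so
Theorem \ref{th:main} covers this case. We do not reprove the additional fact, shown there, that
modular nuclearity itself passes to the twisted triple.

\section{Proofs of the quoted results}\label{quoted}

This Section does not involve the twist, and its results are not new. Theorem \ref{th:lechner} is
stated in \cite{Lechner08} under modular nuclearity, although only the split property is used.
The proof below rearranges the arguments of Lechner and M\"uger \cite{Lechner08, Mueger98b}.
The proof of Proposition \ref{pr:disorder} is that of \cite{DL84, BDL86}.

\begin{proof}[Proof of Theorem \ref{th:lechner}]
Fix $b\in\WR$. We first show that $\bigcap_{n\ge0}\M(nb)=\CC\1$. For any $c\in\RR^2$ we have
$nb-c\in\WR$ when $n$ is large. Hence all translates of an element $x$ of the intersection lie in
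$\M$. For $y\in\M'$ and $s\in\RR$ this gives
\[
\<\Omega,y\,e^{isH}x\Omega\>=\<\Omega,x\,e^{-isH}y\Omega\>.
\]
The two sides have bounded analytic continuations to opposite half-planes, so they are constant
by Liouville's theorem. As $\M'\Omega$ is dense, $x\Omega\in\ker H=\CC\Omega$, and $x$ is a scalar.

Next choose a type I factor $\R_0$ with $\M(b)\subset\R_0\subset\M$, and put
\[
\R_n:=\Ad T(nb)(\R_0),\qquad \F_n:=\R_n\cap\R_{n+1}'=\Ad T(nb)(\F_0).
\]
Since $\M((n+1)b)\subset\R_n\subset\M(nb)$, the $\R_n$ decrease and have trivial intersection.
The bicommutant theorem inside the type I factor $\R_n$ gives $\R_n\cap\F_n'=\R_{n+1}$. An element
of $\R_0$ which commutes with all $\F_n$ therefore lies in every $\R_n$ and is a scalar.
By the bicommutant theorem inside $\R_0$, we get $\bigvee_{n\ge0}\F_n=\R_0\supset\M(b)$. So $\Omega$
is cyclic for the algebra generated by the translates of $\F_0$.

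We conclude by the Reeh-Schlieder argument. As $\F_0\subset\A(0,2b)$, the translates of $\F_0$ by
small vectors lie in $\A(-b,3b)$. Let $\psi\perp\A(-b,3b)\Omega$ and $x_1,\dots,x_k\in\F_0$.
The function
\[
(c_1,\dots,c_k)\longmapsto\<\psi,T(c_1)x_1T(c_2)x_2\cdots T(c_k)x_k\Omega\>
\]
vanishes near $0$. By the spectrum condition it is the continuous boundary value of a function
analytic in a tube, so it vanishes identically by the edge-of-the-wedge theorem. Thus $\psi=0$,
and $\Omega$ is cyclic for $\A(-b,3b)$. Every double cone algebra is a translate of one of this form.
\end{proof}

For the second proof we need the uniqueness of the standard form \cite[Theorem 2.3]{Haagerup75}.
If two von Neumann algebras are given with cyclic and separating vectors, then any isomorphism
between them is implemented by exactly one unitary which maps the natural positive cone of the first
onto that of the second.

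\begin{proof}[Proof of Proposition \ref{pr:disorder}]
Put $\N:=\M(a)$. An intermediate type I factor decomposes $\H$ as a tensor product, with $\N$ acting
on one component and $\M'$ on the other. Hence $xy\mapsto x\otimes y$, for $x\in\N$ and $y\in\M'$,
extends to an isomorphism $\N\vee\M'\to\N\otimes\M'$. The vector $\Omega$ is cyclic for $\N\vee\M'$.
It is also separating, because it is cyclic for the commutant $\A(0,a)$ by Theorem \ref{th:lechner}.
Moreover, $\Omega\otimes\Omega$ is cyclic and separating for $\N\otimes\M'$. Let
$Y:\H\to\H\otimes\H$ be the unique unitary which implements the isomorphism and matches the natural
cones.

The unitary $V(t)$ normalizes $\N$ and $\M'$ and fixes $\Omega$. So $V(t)$ and $V(t)\otimes V(t)$
preserve the respective cones, and $(V(t)\otimes V(t))^*\,Y\,V(t)$ has both defining properties of $Y$.
By uniqueness, $V(t)=Y^*(V(t)\otimes V(t))Y$. We set
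\[
\R:=Y^*(B(\H)\otimes\1)Y,\qquad u(t):=Y^*(V(t)\otimes\1)Y,\qquad u'(t):=Y^*(\1\otimes V(t))Y.
\]
Then $\N\subset\R$ and $\M'\subset\R'$, and the remaining assertions are immediate.
\end{proof}

\section{Summary and outlook}\label{outlook}

On an intermediate type I factor, the charge twist amounts to conjugation by a unitary which fixes
the vacuum, and strict locality of the twisted models follows from this. As a by-product, the vacuum
state on $\Rt$ is conjugate to the product state on $\R\otimes\R$. In particular, its entropy does not
depend on the coupling. The unitary $U$ depends on the position of the cut and does not give an
equivalence of Borchers triples. There is thus no conflict with the nontrivial scattering computed in
\cite[Section 5]{Tanimoto14}.

The argument needs the twisting operators to act on the wedge algebra by automorphisms. It does not
apply to the rapidity-dependent twists of \cite[Section 6]{Tanimoto14}, which come from proper
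Longo-Witten endomorphisms. It would be interesting to find a substitute for the disorder operators
in that case.

\begin{thebibliography}{99}

\bibitem{Borchers92}
H.-J.~Borchers, The CPT-theorem in two-dimensional theories of local observables,
{\em Commun. Math. Phys.} 143 (1992), 315--332.

\bibitem{BDL86}
D.~Buchholz, S.~Doplicher and R.~Longo, On Noether's theorem in quantum field theory,
{\em Ann. Phys.} 170 (1986), 1--17.

\bibitem{BL04}
D.~Buchholz and G.~Lechner, Modular nuclearity and localization,
{\em Ann. Henri Poincar\'e} 5 (2004), 1065--1080.

\bibitem{DK24}
K.~De Commer and J.~Krajczok, Braided tensor product of von Neumann algebras, arXiv:2412.17444.

\bibitem{DL84}
S.~Doplicher and R.~Longo, Standard and split inclusions of von Neumann algebras,
{\em Invent. Math.} 75 (1984), 493--536.

\bibitem{Haagerup75}
U.~Haagerup, The standard form of von Neumann algebras, {\em Math. Scand.} 37 (1975), 271--283.

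\bibitem{Lechner08}
G.~Lechner, Construction of quantum field theories with factorizing S-matrices,
{\em Commun. Math. Phys.} 277 (2008), 821--860.

\bibitem{MRW14}
R.~Meyer, S.~Roy and S.~L.~Woronowicz, Quantum group-twisted tensor products of $C^*$-algebras,
{\em Internat. J. Math.} 25 (2014), 1450019; arXiv:1305.0635.

\bibitem{Mueger98a}
M.~M\"uger, Quantum double actions on operator algebras and orbifold quantum field theories,
{\em Commun. Math. Phys.} 191 (1998), 137--181.

\bibitem{Mueger98b}
M.~M\"uger, Superselection structure of massive quantum field theories in $1+1$ dimensions,
{\em Rev. Math. Phys.} 10 (1998), 1147--1170.

\bibitem{Tanaka25}
J.~Tanaka, Types of graded tensor products of graded von Neumann algebras, arXiv:2508.10084.

\bibitem{Tanimoto14}
Y.~Tanimoto, Construction of two-dimensional quantum field models through Longo-Witten
endomorphisms, {\em Forum Math. Sigma} 2 (2014), e7; arXiv:1301.6090.
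Numbering refers to the arXiv version.

\end{thebibliography}

\end{document}
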